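\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\tilde O}
\newcommand{\sketch}{\texttt{Sketch}}
\newcommand{\decode}{\texttt{Decode}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\plog}{polylog}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Spectral Sparsification in Dynamic Streams\\ by Successive Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kapralov, Lee, Musco, Musco, and Sidford that a $(1\pm\epsilon)$ spectral sparsifier can be computed in one pass over a stream of edge insertions and deletions, from a linear sketch of size $O(\epsilon^{-2}n\plog(n))$.

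Their proof subsamples the graph at logarithmically many rates, runs an $\ell_2$ heavy hitters algorithm at each rate, controls its error with the maximum principle for electrical flows, and finally applies a pseudorandom generator. We remove all four steps. Our sketch multiplies each edge by a random integer and a fixed codeword and adds up the results. The decoder reads edges out of this sum from strongest to weakest, subtracting them as it goes, and its analysis consists of two applications of Bernstein's inequality.

The same argument handles matrices with rows from a fixed dictionary, for which the original paper needed a second algorithm and a separate analysis.
\end{abstract}

\section{Introduction}

\subsection{The Dynamic Semi-Streaming Model}
In a dynamic graph stream, the edges of a graph $G$ on $n$ known vertices are inserted and deleted one at a time. A semi-streaming algorithm has $\tO(n)$ space in which to record these updates, where $\tO$ hides powers of $\log n$. Since the work of Ahn, Guha, and McGregor \cite{AGM12a}, the main tool in this model has been the \emph{linear sketch}, a random linear function of the indicator vector of the edge set. An insertion adds a term to the sketch and a deletion removes it, so only the final graph matters.

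\subsection{Streaming Sparsification}
A spectral sparsifier \cite{ST11} is a sparse weighted subgraph that approximates the Laplacian quadratic form of $G$. Spielman and Srivastava \cite{SS11} construct one by sampling edges according to effective resistance. In dynamic streams, nearly linear space was first achieved for the weaker cut sparsifiers \cite{AGM12b,GKP12}, while the first spectral algorithm used $\tO(\epsilon^{-2}n^{5/3})$ space \cite{AGM13}. Kapralov, Lee, Musco, Musco, and Sidford \cite{KLM} closed this gap.

Their argument, also presented in Woodruff's survey \cite{Woo14}, is the simplest that we know of. Its core is a procedure that improves a coarse sparsifier. The procedure keeps an $\ell_2$ heavy hitters sketch for each of $O(\log n)$ subsampled graphs. Its analysis uses the maximum principle for electrical potentials and assumes fully random hash functions, which are then replaced using Nisan's generator \cite{Nis92}.

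Later work builds on this design. Kapralov et al.\ \cite{KMM20} obtain nearly linear recovery time by bucketing vertices in the effective resistance metric and constructing a faster generator. Chen, Khanna, and Li \cite{CKL22} add vertex sampling to handle arbitrary weight updates in $\tO(\epsilon^{-4}n^{6/5})$ space. Sampling levels and a generator also appear in the recent cut sparsification algorithm of Lin, Mirrokni, and Woodruff \cite{LMW26}.

\subsection{Our Contribution}
We give a simpler proof of the main theorem of \cite{KLM}, with all of its stated bounds.

\begin{theorem}[Main Result]\label{thm:main}
Let $\epsilon>0$ and let $G$ be an unweighted graph given by a stream of edge insertions and deletions. In a single pass and $O(\epsilon^{-2}n\plog(n))$ space, random bits included, one can maintain linear sketches that yield, with high probability, a $(1\pm\epsilon)$ spectral sparsifier of $G$. The sparsifier is a weighted subgraph with $O(\epsilon^{-2}n\log n)$ edges. Recovering it takes $O(\epsilon^{-2}n^2\plog(n))$ time and stays within the same space bound.
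\end{theorem}

We replace the sampling levels by one heavy-tailed multiplier per edge. Our main observation is that, if sampled edges are decoded in decreasing order of priority and then subtracted, \emph{a single inner product} tells whether an edge is present. No sparse recovery algorithm is needed. The decoding order bounds each term of the error, which is the job previously done by the maximum principle. Moreover, the error is a plain sum over edges, so $O(\log n)$-wise independence suffices and no generator is needed.

The proof relies on two published results: the matrix Bernstein inequality and, for efficiency only, a fast Laplacian solver. The original proof also uses matrix concentration and a solver. We do not optimize logarithms (the sketches occupy $O(\epsilon^{-2}n\log^6n)$ words), and we do not match the faster recovery of \cite{KMM20}.

Several ideas are borrowed. From \cite{KLM} we keep the plan of testing each vertex pair with its approximate electrical potentials, and the use of Miller and Peng's recursion \cite{MP12} to obtain those potentials. Heavy-tailed multipliers come from priority and precision sampling \cite{DLT07,AKO11,JST11}, and are applied to matrix rows in \cite{MRWZ20,MO24}. The codewords are those of Kautz and Singleton \cite{KS64}, used for point queries in \cite{NNW12}. Decoding the strongest signal first is known in information theory as successive cancellation \cite{Cov72}, and the sparsifiers of \cite{Kou14,CKL22} similarly set aside important edges before each level of subsampling. Doron, Murtagh, Vadhan, and Zuckerman \cite{DMVZ20} showed that bounded independence suffices for effective resistance sampling. Our contribution is the decoder that combines these ideas, and its analysis in Lemma \ref{lem:decode}.

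\subsection{Road Map}
\begin{description}
\item[Section \ref{sec:prelim}] Fix notation and state the two standard tools.
\item[Section \ref{sec:overview}] Explain why the order of decoding matters.
\item[Section \ref{sec:recursive}] Derive Theorem \ref{thm:main} from a sampling primitive.
\item[Section \ref{sec:sampling}] Construct and analyze the primitive.
\item[Section \ref{sec:structured}] Apply the same proof to structured matrices.
\end{description}

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Graph Notation}
Number the $N=\binom n2$ vertex pairs from $0$ to $N-1$. For a pair $e=(u,v)$, let $\bv b_e=\bv 1_u-\bv 1_v\in\R^n$. We reserve the word \emph{edge} for members of the final edge set $E$, which does not depend on the algorithm's random choices. The Laplacian of $G$ is $\bv L=\sum_{e\in E}\bv b_e\bv b_e^\top$. For a weighted subgraph $H$, the corresponding weighted sum is $\bv L_H$.

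``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. Our graph sketches consist of $O(\log n)$-bit integers. In the recovery phase, as usual, we count real arithmetic operations.

\subsection{Spectral Sparsification}
Write $\bv A\preceq\bv B$ when $\bv B-\bv A$ is positive semidefinite. We call $H$ a $(1\pm\epsilon)$ spectral sparsifier of $G$ if $(1-\epsilon)\bv L\preceq\bv L_H\preceq(1+\epsilon)\bv L$.

The nonzero eigenvalues of $\bv L$ lie in $[n^{-2},n]$. The upper bound follows by comparison with the complete graph. For the lower bound, a unit vector $\bv x\perp\ker\bv L$ has an entry of magnitude at least $n^{-1/2}$, and an entry of the opposite sign in the same component. Cauchy--Schwarz along a path between them gives $\bv x^\top\bv L\bv x\ge n^{-2}$.

\subsection{Concentration and Linear Systems}
We use Bernstein's inequality in the following form, where $\norm{\cdot}$ is the spectral norm.

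\begin{lemma}[Bernstein with Bounded Independence]\label{lem:bernstein}
Let $k\ge2$ be even and let $\beta>0$. Suppose that $\bv X_1,\dots,\bv X_m$ are $k$-wise independent symmetric $D\times D$ random matrices with
\[
\E\bv X_i=0,\qquad \norm{\bv X_i}\le\beta/k,\qquad \Big\|\sum_i\E\bv X_i^2\Big\|\le\beta^2/k .
\]
Then $\norm{\sum_i\bv X_i}<4\beta$, except with probability at most $3D^22^{-k}$.
\end{lemma}

\begin{lemma}[Laplacian Solver \cite{KS16}]\label{lem:solver}
Let $\bv M$ be a weighted graph Laplacian plus a positive multiple of $\bv I$, with $m$ nonzero entries. In $\tO(m)$ time one can build a representation of a symmetric matrix $\bv K$ such that, with high probability, $\bv M\preceq\bv K\preceq3\bv M$ and $\bv K^{-1}$ can be applied to any vector in $\tO(m)$ time.
\end{lemma}

Appendices \ref{app:bernstein} and \ref{app:solver} give the few lines needed to derive these forms from the published statements.

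\section{Algorithm Overview}\label{sec:overview}

\subsection{Sampling by Priority}
Suppose that, after the stream ends, we are given a positive definite matrix $\bv K\succeq\bv L$. We would like to keep each edge $e$ with probability proportional to $\tau_e=\bv b_e^\top\bv K^{-1}\bv b_e$, its effective resistance as measured by $\bv K$.

Before the stream begins, give every pair a symmetric random multiplier $w_e$ with $\Pr[w_e^2\ge x]\approx1/x$. Call $\pi_e=w_e^2\tau_e$ the \emph{priority} of $e$. For a threshold $\theta$, the event $\pi_e\ge\theta$ has probability about $\min\{1,\tau_e/\theta\}$. So the edges of high priority form the sample we want, whatever $\bv K$ turns out to be.

\subsection{Successive Cancellation}
To find these edges, we store $\bv Y=\sum_{f\in E}w_f\bv z_f\bv b_f^\top$, where the $\bv z_f$ are fixed, nearly orthogonal vectors of small dimension. We test a pair $e$ by computing $\bv z_e^\top\bv Y\bv K^{-1}\bv b_e$. An edge $f$ contributes $\ip{\bv z_e}{\bv z_f}$ times $w_f\bv b_f^\top\bv K^{-1}\bv b_e$, and by Cauchy--Schwarz,
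\[
|w_f\,\bv b_f^\top\bv K^{-1}\bv b_e|\le\sqrt{\pi_f\tau_e},\qquad\text{with equality when } f=e .
\]
Thus only an edge of higher priority can, on its own, drown out $e$. If we work in decreasing order of priority, all such edges have already been found and subtracted. The remaining contributions are small and randomly signed, so they nearly cancel.

\subsection{Obtaining the Upper Bound}
The sample approximates $\bv L$ up to a small multiple of $\bv K$. Adding that multiple to the sample gives a new upper bound on $\bv L$. We start from $n\bv I$ and repeat with fresh sketches, and after $O(\log n)$ rounds the starting matrix has no significant effect. This is a form of the Miller--Peng recursion.

\section{Recursive Sparsifier Construction}\label{sec:recursive}

We first state the sampling primitive, which is proved in Section \ref{sec:sampling}.

\begin{theorem}\label{thm:sample}
Let $1/\poly(n)\le\delta<1$. The procedure $\sketch(\delta)$ maintains a linear sketch $\bv Y$ of $G$ in $\tO(\delta^{-2}n)$ space, random bits included. For any fixed positive definite $\bv K\succeq\bv L$, with high probability $\decode(\bv Y,\bv K)$ returns a weighted subgraph $H$ of $G$ with $O(\delta^{-2}n\log n)$ edges such that
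\[
-\delta\bv K\preceq\bv L_H-\bv L\preceq\delta\bv K .
\]
It applies $\bv K^{-1}$ to $\tO(n+\delta^{-2})$ vectors, and otherwise uses $\tO(\delta^{-2}n^2)$ time and $\tO(\delta^{-2}n)$ space.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\epsilon\ge1$, output the empty graph. If $\epsilon<n^{-1/2}$, then $N\le\epsilon^{-2}n$, so we can store the indicator vector of $E$ and output $G$. Otherwise, let $\delta=\epsilon/12$ and $d=\lceil3\log_2n\rceil$, and maintain independent copies $\bv Y_0,\dots,\bv Y_d$ of $\sketch(\delta)$.

After the stream, set $\bv M_0=n\bv I$. For $\ell=0,\dots,d$, use Lemma \ref{lem:solver} to obtain $\bv K_\ell$ with $\bv M_\ell\preceq\bv K_\ell\preceq3\bv M_\ell$, and let
\[
H_\ell=\decode(\bv Y_\ell,\bv K_\ell),\qquad \bv M_{\ell+1}=\bv L_{H_\ell}+3\delta\bv M_\ell .
\]
The output is $H_d$. We claim that, with high probability, for every $\ell$,
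\begin{equation}\label{eq:invariant}
\bv L\preceq\bv M_\ell\preceq2\bv L+2^{-\ell}n\bv I .
\end{equation}
This holds for $\ell=0$. If it holds for $\ell$, then $\bv K_\ell\succeq\bv L$. Since $\bv K_\ell$ is independent of the randomness in $\bv Y_\ell$, Theorem \ref{thm:sample} applies and gives
\begin{equation}\label{eq:step}
-3\delta\bv M_\ell\preceq\bv L_{H_\ell}-\bv L\preceq3\delta\bv M_\ell .
\end{equation}
Hence $\bv L\preceq\bv M_{\ell+1}\preceq\bv L+6\delta\bv M_\ell\preceq\bv L+\frac12\bv M_\ell$, which implies \eqref{eq:invariant} for $\ell+1$.

In particular, $\bv M_d\preceq2\bv L+n^{-2}\bv I$. For $\bv x\perp\ker\bv L$ we get $\bv x^\top\bv M_d\bv x\le3\bv x^\top\bv L\bv x$, so by \eqref{eq:step},
\[
|\bv x^\top(\bv L_{H_d}-\bv L)\bv x|\le9\delta\,\bv x^\top\bv L\bv x\le\epsilon\,\bv x^\top\bv L\bv x .
\]
Because $H_d$ is a subgraph of $G$, both Laplacians vanish on $\ker\bv L$, and the inequality extends to all $\bv x$.

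Each $\bv M_\ell$ is a Laplacian plus a positive multiple of $\bv I$ and has $\tO(\epsilon^{-2}n)$ nonzero entries. Since $\delta^{-2}=O(n)$, a round applies $\bv K_\ell^{-1}$ to $\tO(n)$ vectors, at a cost of $\tO(\epsilon^{-2}n)$ each. The $O(\log n)$ rounds therefore take $\tO(\epsilon^{-2}n^2)$ time and $\tO(\epsilon^{-2}n)$ space.
\end{proof}

\section{Streaming Row Sampling}\label{sec:sampling}

We now prove Theorem \ref{thm:sample}. Let $k=2\lceil C\log_2n\rceil$ for a sufficiently large constant $C$, so that in particular $2^k\ge N$. Let $\theta=\delta^2/(100k)$, and let $q$ be a prime between $8k^2/\sqrt\theta$ and $16k^2/\sqrt\theta$.

\paragraph{Multipliers.}
Let $w_e\in\{\pm1,\pm2,\pm4,\dots,\pm2^{k-1}\}$ be $k$-wise independent symmetric random variables, one for each pair, with
\[
\Pr[w_e^2\ge4^j]=4^{-j}\qquad(0\le j<k).
\]
Each of the $k$ magnitudes contributes at most $1$ to the second moment, so $\E w_e^2\le k$.

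\paragraph{Codewords.}
Let $P_e$ be the polynomial over $\F_q$ whose $k$ coefficients are the binary digits of $e$. Let $\bv z_e\in\{0,1\}^{q^2}$ be the indicator vector of $\{(x,P_e(x)):x\in\F_q\}$. Distinct polynomials of degree less than $k$ agree at fewer than $k$ points, so
\[
\ip{\bv z_e}{\bv z_e}=q,\qquad 0\le\ip{\bv z_e}{\bv z_f}\le k\quad(e\ne f).
\]

\paragraph{Priorities.}
Given $\bv K$, define for every pair
\[
\tau_e=\bv b_e^\top\bv K^{-1}\bv b_e,\qquad \pi_e=w_e^2\tau_e,\qquad p_e=\Pr[\pi_e\ge\theta].
\]
Explicitly, $p_e=4^{-j}$ for the least $j\in\{0,\dots,k-1\}$ with $4^j\tau_e\ge\theta$, and $p_e=0$ if there is no such $j$.

\begin{framed}
\noindent{\bfseries Sampling by Successive Cancellation}

\medskip\noindent
$\sketch(\delta)$: Maintain the $q^2\times n$ matrix $\bv Y=\sum_{e\in E}w_e\bv z_e\bv b_e^\top$.

\medskip\noindent
$\decode(\bv Y,\bv K)$: Start with $H$ empty. For each $T\in\{\theta,4\theta,16\theta,\dots\}$ with $T\le4^k$, from largest to smallest, perform the following \emph{sweep}:
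\begin{enumerate}
\item Compute $\bv Q=\bv Y\bv K^{-1}$.
\item For each pair $e$ with $T\le\pi_e<4T$, test whether $|\bv z_e^\top\bv Q\bv b_e|>\frac q2\sqrt{T\tau_e}$. If so, add $e$ to $H$ with weight $1/p_e$ and subtract $w_e\bv z_e\bv b_e^\top$ from $\bv Y$.
\end{enumerate}
Return $H$.
\end{framed}

\subsubsection*{Implementation in the Semi-Streaming Model}
To generate the multipliers, store a uniformly random polynomial of degree less than $k$ over $\F_{2^{2k-1}}$. Its values at the $N$ pairs are $k$-wise independent uniform bit strings. The first bit of the value at $e$ gives the sign of $w_e$. If the other $2k-2$ bits begin with exactly $i$ zeros, set $|w_e|=2^{\lfloor i/2\rfloor}$. The polynomial takes $O(k^2)$ bits, and $\bv Y$ has $q^2n=O(\delta^{-2}n\log^5n)$ integer entries of magnitude at most $n2^k$. An update adds $\pm w_e\bv z_e\bv b_e^\top$ to $\bv Y$.

There are $O(\log n)$ sweeps. In each, Step 1 applies $\bv K^{-1}$ to $q^2$ vectors. For Step 2, compute and store the diagonal of $\bv K^{-1}$, and then generate its columns again one at a time. Column $u$ and the diagonal give $\tau_e$ for all pairs $e$ containing $u$. This takes $2n$ applications of $\bv K^{-1}$ and $O(n)$ extra space. Each test or subtraction takes $\tO(q)$ time. We abort if $H$ grows beyond $2n/\theta$ edges, which by the two lemmas below is unlikely. The resource bounds of Theorem \ref{thm:sample} follow.

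\subsubsection*{Correctness}
Let $H^*$ consist of the edges $e\in E$ with $\pi_e\ge\theta$, weighted by $1/p_e$. We show that $H^*$ is a good approximation and that the decoder finds it. Put $\bv a_e=\bv K^{-1/2}\bv b_e$, so that $\tau_e=\norm{\bv a_e}^2$. The hypothesis $\bv L\preceq\bv K$ becomes
\begin{equation}\label{eq:iso}
\sum_{e\in E}\bv a_e\bv a_e^\top\preceq\bv I .
\end{equation}

\begin{lemma}\label{lem:good}
With high probability, $-\delta\bv K\preceq\bv L_{H^*}-\bv L\preceq\delta\bv K$ and $H^*$ has at most $2n/\theta$ edges.
\end{lemma}

\begin{proof}
This is the usual analysis of effective resistance sampling. For $e\in E$, let $\xi_e$ be its weight in $H^*$ (zero if absent), and let $\bv X_e=(\xi_e-1)\bv a_e\bv a_e^\top$. The first claim says that $\norm{\sum_{e\in E}\bv X_e}\le\delta$.

Edges with $p_e=1$ have $\bv X_e=0$. Edges with $p_e=0$ have $\tau_e<\theta/4^{k-1}\le\theta/N$, so together they contribute at most $\theta$ to the norm. Every other edge has $\tau_e/p_e<4\theta$, and therefore
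\[
\E\bv X_e=0,\qquad\norm{\bv X_e}\le4\theta,\qquad
\E\bv X_e^2=(1/p_e-1)\,\tau_e\,\bv a_e\bv a_e^\top\preceq4\theta\,\bv a_e\bv a_e^\top .
\]
Take $\beta=\delta/5$, so that $4\theta=\beta^2/k\le\beta/k$. By \eqref{eq:iso}, Lemma \ref{lem:bernstein} applies to these edges. With high probability the total norm is at most $4\delta/5+\theta\le\delta$.

On this event, $\sum_e\xi_e\bv a_e\bv a_e^\top\preceq2\bv I$, and taking traces gives $\sum_e\xi_e\tau_e\le2n$. Each edge of $H^*$ contributes $\tau_e/p_e\ge\theta$ to this sum, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:decode}
With high probability, $\decode(\bv Y,\bv K)$ returns $H^*$.
\end{lemma}

\begin{proof}
For each pair $e$ and each threshold $T$, define the \emph{interference}
\[
Z_{e,T}=\sum_{f\in E\setminus\{e\}}\ip{\bv z_e}{\bv z_f}\,\ip{\bv a_e}{\bv a_f}\;w_f\,\mathbf 1[\pi_f<4T].
\]
This definition does not refer to the execution of the decoder. The term for $f$ is an odd function of $w_f$ alone, so the terms are $k$-wise independent and have mean zero. By Cauchy--Schwarz, $|w_f\ip{\bv a_e}{\bv a_f}|\le\sqrt{\pi_f\tau_e}$, so each term has magnitude at most $2k\sqrt{T\tau_e}$. By \eqref{eq:iso}, the variances sum to at most
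\[
k^2\sum_{f\in E}\ip{\bv a_e}{\bv a_f}^2\,\E w_f^2\le k^3\tau_e .
\]
Since $\theta\le1/4$ and $T\ge\theta$, Lemma \ref{lem:bernstein} applies with $D=1$ and $\beta=k^2\sqrt{T\tau_e/\theta}$. Take a union bound over the $O(N\log n)$ choices of $e$ and $T$. With high probability, all of them satisfy
\begin{equation}\label{eq:noise}
|Z_{e,T}|<4k^2\sqrt{T\tau_e/\theta}\le\frac q2\sqrt{T\tau_e}.
\end{equation}

Assume \eqref{eq:noise}. We show by induction that, when sweep $T$ begins, the pairs accepted so far are exactly the edges of priority at least $4T$. This is true for the first sweep, since \eqref{eq:iso} gives $\tau_f\le1$, and hence $\pi_f\le4^{k-1}<4T$, for every edge $f$. If it is true for sweep $T$, then at Step 1 the matrix $\bv Y$ is the sum of $w_f\bv z_f\bv b_f^\top$ over the edges with $\pi_f<4T$. So, for each pair $e$ tested in this sweep,
\[
\bv z_e^\top\bv Q\bv b_e=\mathbf 1[e\in E]\cdot q\,w_e\tau_e+Z_{e,T}.
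\]
Here $|q\,w_e\tau_e|=q\sqrt{\pi_e\tau_e}\ge q\sqrt{T\tau_e}$. By \eqref{eq:noise}, the test accepts $e$ if and only if $e\in E$, which completes the induction step. The last sweep has $T=\theta$, so it ends with $H=H^*$.
\end{proof}

Since $2n/\theta=O(\delta^{-2}n\log n)$, Lemmas \ref{lem:good} and \ref{lem:decode} prove Theorem \ref{thm:sample}, and with it Theorem \ref{thm:main}.

\section{Sparsification of Structured Matrices}\label{sec:structured}

The maximum principle fails for general matrices. For this reason, \cite{KLM} treats them with a different sampler, analyzed by stochastic domination. Lemmas \ref{lem:good} and \ref{lem:decode} hold for arbitrary nonzero vectors $\bv b_e$, so we can use the same sampler as before.

\begin{theorem}
Fix $0<\epsilon<1$ and a dictionary of $N\le\poly(n)$ nonzero vectors $\bv b_e\in\R^n$. Let a stream of insertions and deletions define a subset $E$ of the dictionary, and let $\bv L=\sum_{e\in E}\bv b_e\bv b_e^\top$. Suppose that a known $\kappa\le2^{\poly(n)}$ bounds the ratio of any two nonzero eigenvalues of $\bv L$. From a linear sketch of dimension $\tO(\epsilon^{-2}n\log(2\kappa))$ one can recover, in polynomial time and with high probability, $O(\epsilon^{-2}n\log n)$ members of $E$ and weights $\xi_e>0$ with $(1-\epsilon)\bv L\preceq\sum_e\xi_e\bv b_e\bv b_e^\top\preceq(1+\epsilon)\bv L$.
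\end{theorem}

\begin{proof}
If $\epsilon<N^{-1/2}$, store and output $E$. Otherwise, maintain the additional linear measurement $\tr\bv L$, which is positive unless $E$ is empty. Run the recursion of Section \ref{sec:recursive} with $\bv M_0=(\tr\bv L)\bv I$, $\bv K_\ell=\bv M_\ell$, and $d=\lceil\log_2(n\kappa)\rceil$. It gives $\bv M_d\preceq2\bv L+2^{-d}(\tr\bv L)\bv I$. Since $2^{-d}\tr\bv L$ is at most the smallest nonzero eigenvalue of $\bv L$, the proof concludes as before.
\end{proof}

\appendix

\section{Bounded Independence}\label{app:bernstein}

The matrix Bernstein inequality \cite[Theorem 1.4]{Tro12}, applied to both signs, says the following. If $\bv S$ is a sum of independent, mean zero, symmetric $D\times D$ matrices $\bv X_i$ with $\norm{\bv X_i}\le R$ and $\norm{\sum_i\E\bv X_i^2}\le\sigma^2$, then for all $t\ge0$,
\[
\Pr[\norm{\bv S}\ge t]\le2D\exp\Big(\frac{-t^2/2}{\sigma^2+Rt/3}\Big).
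\]
We pass to bounded independence through the $k$th trace moment, as in \cite{DMVZ20}.

\begin{proof}[Proof of Lemma \ref{lem:bernstein}]
Rescale so that $\beta=1$, and let $\bv S=\sum_i\bv X_i$. First suppose that the terms are fully independent. With $R=\sigma^2=1/k$, the bound above is at most $2D\exp(-kt/2)$ for $t\ge2$. Hence
\[
\E\norm{\bv S}^k\le2^k+2D\int_0^\infty kt^{k-1}\exp(-kt/2)\,dt=2^k+2D\,k!\,(2/k)^k\le3D\,2^k,
\]
and so $\E\tr\bv S^k\le3D^22^k$. Each term in the expansion of $\tr\bv S^k$ involves at most $k$ of the $\bv X_i$, so this expectation is the same under $k$-wise independence. Since $k$ is even, $\norm{\bv S}^k\le\tr\bv S^k$. Markov's inequality gives $\Pr[\norm{\bv S}\ge4]\le3D^22^k/4^k$.
\end{proof}

\section{Linear System Solver}\label{app:solver}

Let $\bv L'$ be the Laplacian of a connected weighted graph with $m$ edges. The algorithm of \cite[Theorems 1.1 and 3.1]{KS16} runs in expected time $O(m\log^3n)$. It outputs a sparse Cholesky factorization, up to a permutation of the vertices, of a matrix $\bv Z$ that satisfies $\frac12\bv L'\preceq\bv Z\preceq\frac32\bv L'$ with high probability. We cut off any run that exceeds twice the expected time bound and make up to $O(\log n)$ attempts. The time and the size of the factorization are then always $\tO(m)$.

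\begin{proof}[Proof of Lemma \ref{lem:solver}]
Write $\bv M$ as a graph Laplacian plus $\gamma\bv I$. Join a new vertex to all others by edges of weight $\gamma$. The resulting graph is connected, and $\bv M$ is the leading $n\times n$ block of its Laplacian $\bv L'$. Let $\bv K$ be the same block of $2\bv Z$, so that $\bv M\preceq\bv K\preceq3\bv M$. To solve $\bv K\bv x=\bv y$, solve $2\bv Z\bv x'=(\bv y,-\sum_iy_i)$ by substitution in the factorization. The kernel of $\bv Z$ consists of the constant vectors, so a solution exists and can be shifted to have last coordinate zero. Its first $n$ coordinates are then $\bv x$.
\end{proof}

\end{document}
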